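\documentclass{amsart}

\usepackage{amssymb}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Cops and Robber on Riemannian Manifolds: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the Cops and Robber game on a geodesic space, the cops win if they get arbitrarily close to a robber who is as fast as they are. Ir\v si\v c, Mohar and Wesolek proved that on a compact hyperbolic manifold this takes exactly two cops.

We give a short proof of their theorem. One cop walks along the robber's trail and cuts its corners. Unless she closes in, the trail eventually becomes almost straight, and then the other cop can predict where the robber will be and wait for him there.

The proof uses no hyperbolic geometry. It applies to every compact Riemannian manifold without boundary.
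\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Cops and Robber is best known as a game on graphs~\cite{AiFr84}. We consider Mohar's version~\cite{Mo21,Mo22}, in which a robber $r$ (he) and cops $c_1,\dots,c_k$ (she) move in a compact geodesic space $(X,d)$. Before play starts, the robber fixes the positions $r^0,c_1^0,\dots,c_k^0$ and an \emph{agility function} $\tau\colon\mathbb N\to\mathbb R_+$ whose sum diverges. In round $n\ge1$ he moves to a point $r^n$ with $d(r^{n-1},r^n)\le\tau(n)$. Each cop, knowing the play so far, then moves to a point $c_i^n$ with $d(c_i^{n-1},c_i^n)\le\tau(n)$. The cops \emph{win} if
\begin{equation}
\label{eq:win}
\inf_{n,i} d(c_i^n,r^n)=0,
\end{equation}
and the \emph{cop win number} $c(X)$ is the least $k$ for which they can force this.

The game is a relative of Rado's Lion and Man problem~\cite{Li86}. A recurring idea in work on that problem is that a man who keeps his distance from a pursuing lion has to run almost straight. Alexander, Bishop and Ghrist~\cite{ABG10} express this in terms of total curvature. Yufereva~\cite{Yu16} lets the lion take aim at equally spaced times and obtains a geodesic by a compactness argument. In both cases it follows that one lion gets arbitrarily close in every compact $\operatorname{CAT}(0)$ space.

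In general, many cops may be needed. Mohar~\cite{Mo22} showed that $O(g)$ cops win on a geodesic surface of genus $g$, and that some of these surfaces require $g^{1/2-o(1)}$ cops. Georgakopoulos~\cite{Ge23} found a geodesic metric on the $3$-sphere for which no finite number suffices, and he asked whether smoothness rules this out.

\begin{problem}[\cite{Ge23}]
\label{prob:finite}
Is $c(M)$ finite for all compact Riemannian manifolds $M$?
\end{problem}

Ir\v si\v c, Mohar and Wesolek treated round spheres and flat tori in~\cite{IMW22}, and then proved the following.

\begin{theorem}[\cite{IMW24}]
\label{thm:hyperbolic}
Every compact hyperbolic manifold has cop win number $2$.
\end{theorem}

Their proof, the only earlier one we know of, takes place in the universal cover. One cop guards a segment placed across the robber's way, and the other gains on him while he avoids it. Estimating this gain takes four lemmas of hyperbolic trigonometry and an analysis of the robber's extremal trajectories. Higher dimensions need a further guarding lemma.

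We give a proof that needs none of these tools, and that yields a stronger statement. Throughout, manifolds are smooth, connected, of positive dimension and without boundary, as are the quotients $\mathbb H^n/\Gamma$ in Theorem~\ref{thm:hyperbolic}.

\begin{theorem}
\label{thm:main}
Every compact Riemannian manifold $M$ satisfies $c(M)=2$.
\end{theorem}

This contains Theorem~\ref{thm:hyperbolic} in all dimensions, and it answers Problem~\ref{prob:finite} for manifolds without boundary.

From~\cite{IMW24} we keep the argument for the lower bound, and the plan of having one cop behind the robber and one ahead of him. A cop who follows the robber's trail and takes shortcuts also appears in~\cite{Mo22}, where she is called a tail. Our use of sampling and compactness is in the spirit of~\cite{Yu16}. The simplification is that the cop ahead guards nothing. She only has to get close to the robber once, so it is enough for her to wait at a single well-chosen point.

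Section~\ref{sec:prelim} shows that almost straight motion is predictable. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:general} carries the upper bound over to non-branching geodesic spaces.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Riemannian manifolds}
Let $M$ be a compact Riemannian manifold. A path is \emph{isometric} if its length equals the distance between its ends. Geodesics have unit speed and are defined on all of $\mathbb R$. We need two textbook facts, see~\cite[Chapters 4 and 6]{Lee18}.
\begin{itemize}
\item[(R1)] Any two points of $M$ are joined by an isometric path. Every isometric path of positive length, parametrised by arc length, extends to exactly one geodesic.
\item[(R2)] The injectivity radius of $M$ is positive. Thus there is $s>0$ such that $d(\gamma(0),\gamma(2s))=2s$ for every geodesic $\gamma$.
\end{itemize}

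\begin{lemma}
\label{lem:midpoint}
If $d(x,y)=\varepsilon>0$, then at most one point $z\in M$ satisfies $d(y,z)=\varepsilon$ and $d(x,z)=2\varepsilon$.
\end{lemma}

\begin{proof}
Fix a geodesic $\gamma$ with $\gamma(0)=x$ and $\gamma(\varepsilon)=y$. Given such a point $z$, follow $\gamma|_{[0,\varepsilon]}$ by an isometric path from $y$ to $z$. The resulting path has length $2\varepsilon$, so it is isometric and extends to a geodesic. By the uniqueness in (R1), this geodesic is $\gamma$. Hence $z=\gamma(2\varepsilon)$.
\end{proof}

\subsection{Almost straight sequences}
Call a finite or infinite sequence $x_0,x_1,\dots$ of points of $M$ \emph{$(\varepsilon,\delta)$-straight} if
\[
d(x_j,x_{j+1})\le\varepsilon
\qquad\text{and}\qquad
d(x_j,x_{j+2})\ge2\varepsilon-\delta
\]
whenever the terms involved exist. The first two terms of such a sequence predict the later ones, in the following sense.

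\begin{lemma}
\label{lem:predict}
For every $\varepsilon>0$ and every integer $m\ge2$ there is $\delta\in(0,\varepsilon]$ such that any two $(\varepsilon,\delta)$-straight sequences $x_0,\dots,x_m$ and $z_0,\dots,z_m$ with $x_0=z_0$ and $x_1=z_1$ satisfy $d(x_m,z_m)<\varepsilon$.
\end{lemma}

\begin{proof}
If not, choose a violating pair of sequences for each $\delta=\varepsilon,\varepsilon/2,\varepsilon/3,\dots$. As $M^{2m+2}$ is compact, a subsequence of these pairs converges. The limit is a pair of $(\varepsilon,0)$-straight sequences with $x_0=z_0$, $x_1=z_1$ and $d(x_m,z_m)\ge\varepsilon$. For $\delta=0$, the triangle inequality forces equality in all the defining inequalities. So by Lemma~\ref{lem:midpoint} any two consecutive terms determine the next one. This gives $x_m=z_m$, a contradiction.
\end{proof}

\section{Compact Riemannian manifolds}
\label{sec:proof}

We now prove Theorem~\ref{thm:main}.

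\subsection{The lower bound}
Take $s$ from (R2). Against a single cop $c$, the robber chooses $\tau\equiv s$ and starts at distance $2s$ from her. Suppose that $a=d(c^n,r^n)\ge s$. If $a\ge2s$, he does not move. Otherwise he takes a geodesic $\gamma$ with $\gamma(0)=c^n$ and $\gamma(a)=r^n$ and moves to $\gamma(2s)$, which is legal since $0<2s-a\le s$. In both cases $d(c^n,r^{n+1})\ge2s$, and so $d(c^{n+1},r^{n+1})\ge s$. By induction the distance never drops below $s$, and $c(M)\ge2$.

\subsection{The upper bound}
It is convenient to describe the pursuit in continuous time. We return to rounds in Section~\ref{sec:rounds}.

\begin{lemma}
\label{lem:close}
Let $\varepsilon>0$, and let the robber run along a $1$-Lipschitz curve $r\colon[0,\infty)\to M$. Two cops with any starting points, who have speed at most $1$ and at time $t$ know only $r|_{[0,t]}$, can ensure that
\begin{equation}
\label{eq:close}
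d(c_i(t),r(t))\le2\varepsilon
\end{equation}
for some $t\ge0$ and some $i\in\{1,2\}$.
\end{lemma}

Choose a positive integer $N$ with $N\varepsilon\ge\diam(M)$, so that a cop can reach any point in time $N\varepsilon$. Take $\delta$ from Lemma~\ref{lem:predict} with $m=N+1$. From now on, \emph{straight} means $(\varepsilon,\delta)$-straight. Put
\[
x_k=r(k\varepsilon)\qquad(k=0,1,2,\dots).
\]
Then $d(x_k,x_{k+1})\le\varepsilon$, and the cops know $x_k$ from time $k\varepsilon$ on.

\subsubsection{The strategy of cop $c_2$}
This cop rests until time $\varepsilon$. For each $k=0,N,2N,\dots$, she makes a guess at time $(k+1)\varepsilon$: she picks any straight sequence $z_0,\dots,z_{N+1}$ with $z_0=x_k$ and $z_1=x_{k+1}$. She walks to $z_{N+1}$ and waits there until time $(k+N+1)\varepsilon$, when her next guess is due. If no such sequence exists, she rests until then.

\subsubsection{The strategy of cop $c_1$}
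This cop visits a subsequence of $x_0,x_1,\dots$. A visit to $x_k$ at time $k\varepsilon+L$ is said to have \emph{delay} $L$. She begins by visiting $x_0$ with delay $N\varepsilon$. Whenever she visits $x_k$ with delay $L>2\varepsilon$, she already knows $x_{k+1}$ and $x_{k+2}$, and she continues as follows.
\begin{itemize}
\item[(a)] If $d(x_k,x_{k+2})<2\varepsilon-\delta$, she walks to $x_{k+2}$ in time exactly $2\varepsilon-\delta$. Her delay becomes $L-\delta$.
\item[(b)] Otherwise she walks to $x_{k+1}$ in time exactly $\varepsilon$. Her delay remains $L$.
\end{itemize}
She stops at the first visit with delay at most $2\varepsilon$. Since $\delta\le\varepsilon$, all her delays are positive.

\subsubsection{Proof of Lemma~\ref{lem:close}}
If $c_1$ stops at $x_k$ with delay $L$, then her distance from the robber at that moment is
\[
d\bigl(r(k\varepsilon),r(k\varepsilon+L)\bigr)\le L\le2\varepsilon,
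\]
and we are done.

Suppose that she never stops. Each use of (a) lowers her delay by $\delta$, and nothing raises it, so she uses (a) only finitely often. Hence there is $K$ such that she visits every $x_k$ with $k\ge K$ and uses (b) there. This says that $x_K,x_{K+1},\dots$ is straight.

Let $k\ge K$ be a multiple of $N$. The sequence $x_k,\dots,x_{k+N+1}$ is a possible guess for $c_2$ at time $(k+1)\varepsilon$, so she does make a guess $z_0,\dots,z_{N+1}$. By Lemma~\ref{lem:predict},
\[
d(z_{N+1},x_{k+N+1})<\varepsilon.
\]
These two points are the positions of $c_2$ and of the robber at time $(k+N+1)\varepsilon$. \qed

\subsubsection{Playing in rounds}
\label{sec:rounds}
Let the agility function $\tau$ and the initial positions be arbitrary, and let $\varepsilon>0$. Put $T_0=0$ and $T_n=\tau(1)+\dots+\tau(n)$, so that $T_n\to\infty$. The cops imagine that during $[T_{n-1},T_n]$ the robber runs from $r^{n-1}$ to $r^n$ along an isometric path at constant speed. This defines a $1$-Lipschitz curve $r$, which they know on $[0,T_n]$ when their turn comes in round $n$. They can therefore simulate the pursuit of Lemma~\ref{lem:close} up to time $T_n$.

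As long as \eqref{eq:close} has not occurred by time $T_n$, they make the legal moves $c_i^n=c_i(T_n)$. By the lemma, there is a first round $n$ in which \eqref{eq:close} holds for some $i$ and some $t\in[T_{n-1},T_n]$. Going through $c_i(t)$ and $r(t)$, we get
\[
d(c_i^{n-1},r^n)\le(t-T_{n-1})+2\varepsilon+(T_n-t)=\tau(n)+2\varepsilon.
\]
In this round $c_i$ heads directly for $r^n$ instead, and achieves $d(c_i^n,r^n)\le2\varepsilon$.

The remaining values of $\tau$ still have infinite sum, so the cops can start afresh from their current positions. Doing this for $\varepsilon=1,\frac12,\frac13,\dots$ in turn, they achieve~\eqref{eq:win}. Thus $c(M)\le2$, which completes the proof of Theorem~\ref{thm:main}, and with it the proof of Theorem~\ref{thm:hyperbolic}. \qed

\section{Generalizations}
\label{sec:general}

A metric space is \emph{geodesic} if any two of its points are joined by an isometric path. Such a space is called \emph{non-branching} if the statement of Lemma~\ref{lem:midpoint} holds in it. Alexandrov spaces with curvature bounded below are examples, see~\cite[Chapter 10]{BBI01}.

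\begin{theorem}
\label{thm:nonbranching}
Every compact non-branching geodesic space $X$ satisfies $c(X)\le2$.
\end{theorem}

\begin{proof}
The proofs of Lemma~\ref{lem:predict} and of the upper bound use only compactness, the existence of isometric paths, and Lemma~\ref{lem:midpoint}.
\end{proof}

\section{Concluding remarks}
\label{sec:conclude}

The spaces with large cop win number in~\cite{Ge23,Mo22} are built from graphs, where shortest paths branch at the vertices. Theorem~\ref{thm:nonbranching} shows that branching is unavoidable in such examples. Our argument does not cover general geodesic surfaces, or manifolds with boundary, where shortest paths may branch as they leave the boundary. It also gives no bound on the number of cops needed to reach the robber's exact position.

The time needed in Lemma~\ref{lem:close} is bounded independently of the robber's play. To see this, let $Q=\lceil N\varepsilon/\delta\rceil$ and call $k$ a \emph{corner} if $d(x_k,x_{k+2})<2\varepsilon-\delta$. Cop $c_1$ uses (a) fewer than $Q$ times, and each corner she gets past is either the start of such a move or skipped by one. So either she stops at an index below $2QN$, or one of the first $2Q$ blocks $\{k,\dots,k+N-1\}$ with $N\mid k$ has no corner, and the corresponding guess of $c_2$ succeeds. In both cases \eqref{eq:close} occurs by time $(2QN+1)\varepsilon$. Since $\delta$ comes from compactness, this bound is not explicit, and we leave open how the optimal time grows as $\varepsilon\to0$.

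\begin{thebibliography}{99}

\bibitem{AiFr84}
M.~Aigner and M.~Fromme, \emph{A game of cops and robbers}, Discrete Appl. Math. \textbf{8} (1984), 1--12.

\bibitem{ABG10}
S.~Alexander, R.~Bishop and R.~Ghrist, \emph{Total curvature and simple pursuit on domains of curvature bounded above}, Geom. Dedicata \textbf{149} (2010), 275--290.

\bibitem{BBI01}
D.~Burago, Y.~Burago and S.~Ivanov, \emph{A course in metric geometry}, Graduate Studies in Mathematics, vol.~33, American Mathematical Society, 2001.

\bibitem{Ge23}
A.~Georgakopoulos, \emph{Compact metric spaces with infinite cop number}, arXiv:2309.03757.

\bibitem{IMW22}
V.~Ir\v si\v c, B.~Mohar and A.~Wesolek, \emph{Cops and Robber game in higher-dimensional manifolds with spherical and Euclidean metric}, arXiv:2211.02290.

\bibitem{IMW24}
V.~Ir\v si\v c, B.~Mohar and A.~Wesolek, \emph{Cops and Robber on hyperbolic manifolds}, arXiv:2402.05753. Extended abstract in Proceedings of EUROCOMB'23, 615--622.

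\bibitem{Lee18}
J.~M. Lee, \emph{Introduction to Riemannian manifolds}, 2nd ed., Graduate Texts in Mathematics, vol.~176, Springer, 2018.

\bibitem{Li86}
J.~E. Littlewood, \emph{Littlewood's miscellany} (B.~Bollob\'as, ed.), Cambridge University Press, 1986.

\bibitem{Mo21}
B.~Mohar, \emph{Min-max theorem for the game of Cops and Robber on geodesic spaces}, arXiv:2112.03018.

\bibitem{Mo22}
B.~Mohar, \emph{The game of Cops and Robber on geodesic spaces}, Canad. J. Math., doi:10.4153/S0008414X24000543; arXiv:2205.11633.

\bibitem{Yu16}
O.~Yufereva, \emph{Lion and Man game in compact spaces}, arXiv:1609.01897.

\end{thebibliography}

\end{document}
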